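\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\vnorm}[1]{\| #1 \|}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Eigenvalues of the $\dbar$-Neumann operator]{A two-sided formula for all eigenvalues of the $\bar\partial$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the canonical solution operator to $\dbar$ for a plurisubharmonic weight on a pseudoconvex domain in $\Cn$, and assume only that $S$ is bounded. We prove that the $k$th singular value of $S$ is comparable to the quadratic mean of the first $k$ singular values of its restriction to $(0,1)$-forms with holomorphic coefficients. The constants depend on $n$ alone. The same formula gives the eigenvalues of the $\dbar$-Neumann operator, and for torus-invariant weights it expresses them through the moments of the measure. The main tool is an obstacle problem for reproducing kernels.
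\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper shows that the Bergman space determines the size of every eigenvalue of the $\dbar$-Neumann operator. Throughout, $\Omega\subset\Cn$ is a pseudoconvex domain, $\varphi\in C^2(\Omega)$ is plurisubharmonic, and $d\mu=e^{-\varphi}dV$. Our one further assumption is
\begin{equation}\tag{B}
\text{every $\dbar$-closed form in $L^2_{(0,1)}(d\mu)$ equals $\dbar u$ for some $u\in L^2(d\mu)$.}
\end{equation}
It holds in the following cases, the first two by H\"ormander's theorem \cite{Ho}:
\begin{itemize}
\item $\Omega$ is bounded, with no condition on its boundary.
\item The complex Hessian of $\varphi$ is bounded below by a positive constant outside a bounded set, as for the usual Fock-type spaces.
\item $\mu$ is torus-invariant and satisfies the moment condition of Corollary~\ref{c:torus}.
\end{itemize}
Under (B), the canonical solution operator $S$, which assigns to a closed form the solution of least norm, is bounded. So is the $\dbar$-Neumann operator $N=(\dbar\dbar^*+\dbar^*\dbar)^{-1}$ on $(0,1)$-forms (see Section~\ref{s:neumann}).

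The restriction $S_0$ of $S$ to forms with holomorphic coefficients is much easier to analyse than $S$. Haslinger and Lamel \cite{HL} diagonalized it whenever the monomials are orthogonal, and characterized its boundedness, compactness and Schatten class membership by moments. For $S$ and $N$ this gives necessary conditions only. Fu and Straube proved that compactness of $S_0$ is also sufficient for compactness of $N$ on convex domains \cite{FS1}, and asked what happens in general \cite{FS2}. \c{S}ahuto\u{g}lu and Zeytuncu \cite{SZ} obtained the same conclusion on smooth bounded pseudoconvex Hartogs domains in $\mathbb C^2$. Without pseudoconvexity it fails \cite{CS}.

Estimates for the eigenvalues themselves have relied on geometric hypotheses. Examples are strict pseudoconvexity \cite{Me}, finite type in $\mathbb C^2$ \cite{Fu}, and doubling weights in one variable \cite{MO}; see \cite{HH} for the link with magnetic Schr\"odinger operators. The recent example of Wang, Yuan and Zhang \cite{WYZ}, a Reinhardt domain with compact $N$ and an analytic disc in the boundary, shows how delicate the geometry is in general. We know of no published formula for the size of the eigenvalues that holds on all pseudoconvex domains.

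For a bounded operator $T$ let $s_k(T)=\inf\{\vnorm{T-R}\colon \rank R<k\}$. For compact $T$ these are the singular values. We write $x\asymp y$ if $C^{-1}y\le x\le Cy$ with $C$ depending only on $n$.

\begin{thm}\label{t:main}
Assume \textup{(B)}. Then for every $k\ge1$,
\[
 s_k(N)\asymp s_k(S)^2\asymp\frac1k\sum_{i=1}^k s_i(S_0)^2 .
\]
\end{thm}

The mean cannot be omitted: on the unit disc, $s_k(S_0)^2=1/(k(k+1))$ while $s_k(N)\asymp 1/k$. Some hypothesis like (B) is also needed, since for $\varphi=0$ on $\Cn$ the Bergman space is trivial.

We prove a version with explicit constants. Let $A^2$ be the space of holomorphic functions in $L^2=L^2(d\mu)$, and put
\[
 H_jh=S(h\,d\bar z_j)\quad(h\in A^2),\qquad
 M=\sum_{j=1}^nH_j^*H_j,\qquad a_k(M)=\frac1k\sum_{i=1}^ks_i(M).
\]
Thus $H_j$ is the Hankel operator with symbol $\bar z_j$. The operator $M$ is the sum of the self-commutators of the multiplications by $z_j$ on $A^2$, so it depends only on the Bergman kernel.

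\begin{thm}\label{t:explicit}
Assume \textup{(B)}. Then for every $k\ge1$,
\[
 \frac{a_k(M)}{2n+1}\le s_k(S)^2\le128\,(n+1)^2\,a_k(M).
\]
\end{thm}

The constants are not claimed to be optimal. Let $\cS_p$ denote the class of operators whose singular values lie in $\ell^p$.

\begin{cor}\label{c:schatten}
Assume \textup{(B)}.
\begin{enumerate}
\item If $p>2$, or if $n\ge2$ and $p>0$, then the conditions $S_0\in\cS_p$, $S\in\cS_p$ and $N\in\cS_{p/2}$ are equivalent.
\item For $l\ge k$ we have $k\,s_k(N)\le C\,l\,s_l(N)$, where $C$ depends only on $n$.
\item The essential norms of $N$ and $S_0^*S_0$ are comparable. In particular, $N$ is compact if and only if $S_0$ is.
\end{enumerate}
\end{cor}

Part (3) is the limit $k\to\infty$ of Theorem~\ref{t:main}, and it covers the question from \cite{FS2}. The proof of (1) also shows that $S_0\notin\cS_{2n}$ for $n\ge2$; compare \cite{GS}.

\subsection{Application in the case of torus-invariant measures}
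Let $\Omega$ be a Reinhardt domain, and let $\varphi$ depend only on $|z_1|,\dots,|z_n|$. For $\alpha\in\mathbb Z^n$ put $c_\alpha=\vnorm{z^\alpha}^{-2}$ if $z^\alpha\in A^2$, and $c_\alpha=0$ otherwise. For $z^\alpha\in A^2$ let
\[
 \tau_\alpha=\sum_{j=1}^n\Bigl(\frac{c_\alpha}{c_{\alpha+e_j}}-\frac{c_{\alpha-e_j}}{c_\alpha}\Bigr).
\]
The summands are the moment differences of \cite{HL}. They turn out to govern the full operator $N$.

\begin{cor}\label{c:torus}
Suppose that $\Omega$ is bounded, or that $0\in\Omega$ and all polynomials lie in $L^2$. Then \textup{(B)} holds if and only if $\sup_\alpha\tau_\alpha<\infty$. In that case
\[
 s_k(N)\asymp\frac1k\sup_{\#F=k}\ \sum_{\alpha\in F}\tau_\alpha\qquad(k\ge1).
\]
\end{cor}

\subsection{Application in the case of rotation-invariant measures}
Let $\mu$ be invariant under the unitary group, with $0\in\Omega$ and finite moments $m_d=\int|z|^{2d}d\mu$. Then $c_\alpha=\frac{(n+d-1)!}{(n-1)!\,\alpha!\,m_d}$ for $|\alpha|=d$, and so
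\[
 \tau_\alpha=\frac{m_{d+1}}{m_d}-\frac{d}{n+d-1}\,\frac{m_d}{m_{d-1}},
\]
where the last term is absent for $d=0$. The sum of these numbers over $|\alpha|\le d$ telescopes to $\binom{n+d-1}{n-1}m_{d+1}/m_d$. If they are nonincreasing in $d$, Corollary~\ref{c:torus} therefore gives
\[
 s_k(N)\asymp\frac{m_{d+1}}{(n+d)\,m_d}\qquad\text{for }k=\binom{n+d}{n}.
\]

\subsection{The method}
The lower bound in Theorem~\ref{t:explicit} is a sum rule in the style of Harrell and Stubbe \cite{HS}.

The upper bound is harder, because most low eigenfunctions of $\dbar^*\dbar$ may live where holomorphic functions are very small. We first enlarge the norm of $A^2$, by a perturbation of controlled rank, until its self-commutator is small. This is a matrix analogue of partial balayage \cite{GuS}. We obtain it by minimizing a functional of Kempf--Ness type (cf.\ \cite{Ki}) under a constraint. The rank is estimated with the trace identity behind the Berger--Shaw theorem \cite{BSh,Vo}. We then compare the modified space with the Bergman space for a Gaussian weight, and average over the centre of the Gaussian. The last step resembles Eldan's localization \cite{El}.

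\section{Commutators and weighted estimates}\label{s:prelim}

Let $P$ be the orthogonal projection of $L^2$ onto $A^2$, let $Q=I-P$, and let $K_w=K(\cdot,w)$ be the Bergman kernel. Write $\Box=\dbar^*\dbar$ on functions and $\dbar_j=\partial/\partial\bar z_j$. The form domain of $\Box$ is $\cV=\{u\in L^2\colon\dbar u\in L^2\}$, with the graph norm. Functions of bounded support are dense in $\cV$. Under (B), the inverse of $\Box$ on $QL^2$ is $SS^*$. Hence the min-max values of $\Box$ on $QL^2$ are the numbers $s_k(S)^{-2}$.

For $t>0$ let $L^2_t=L^2(e^{-t|z|^2}d\mu)$, with norm $\vnorm{\cdot}_t$, Bergman space $A^2_t$ and Bergman projection $P_t$.

We use H\"ormander's theorem \cite{Ho} in the following form. Let the complex Hessian of $\psi\in C^2(\Omega)$ be at least $c(z)I$, with $c$ positive and continuous. If $\dbar\omega=0$ and the right side below is finite, then $\dbar v=\omega$ has a solution with
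\[
 \int|v|^2e^{-\psi}dV\le\int c^{-1}|\omega|^2e^{-\psi}dV.
\]
In particular,
\begin{equation}\label{e:hor}
 \vnorm{g-P_tg}_t^2\le t^{-1}\vnorm{\dbar g}_t^2\qquad(g\in L^2_t).
\end{equation}

Put $\cD=\{u\in L^2\colon|z|u\in L^2\}$. The upper bound will use only the following two properties.
\begin{itemize}
\item[(D1)] $P\cD\subset\cD$, and each $[\bar z_j,P]$ extends from $\cD$ to a bounded operator.
\item[(D2)] $A^2$ is dense in $A^2_t$ for every $t>0$.
\end{itemize}

Suppose that $P\cD\subset\cD$. Testing against the dense subspace $P\cD$ of $A^2$, we find that
\begin{equation}\label{e:comm}
 P\bar z_jQu=0,\qquad[\bar z_j,P]u=Q\bar z_jPu\qquad(u\in\cD).
\end{equation}
So under (D1) we may define $H_j$ as the restriction of $[\bar z_j,P]$ to $A^2$. If (B) holds, this agrees with the earlier definition. Since $K_w$ is the projection of a compactly supported function, it lies in $\cD$. Moreover,
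\begin{equation}\label{e:M}
 P\bar z_jK_w=\bar w_jK_w,\qquad
 \sum_j\vnorm{z_jh}^2=\sum_j\vnorm{P\bar z_jh}^2+\inp{Mh}{h}
\end{equation}
for $h\in A^2\cap\cD$.

The next lemma is trivial for bounded $\Omega$. Its proof combines the Combes--Thomas argument \cite{CT} with a density argument in the manner of Taylor \cite{Ta}.

\begin{lem}\label{l:decay}
Condition \textup{(B)} implies \textup{(D1)} and \textup{(D2)}. If $u$ is an eigenfunction of $\Box$ for an isolated eigenvalue of finite multiplicity, then $|z|u$ and $|z|\dbar u$ are square integrable.
\end{lem}

\begin{proof}
Let $\psi$ be a bounded real Lipschitz function with $|\nabla\psi|\le\kappa\le1$. The operator $e^\psi\Box e^{-\psi}-\Box\colon\cV\to\cV^*$ has norm $O(\kappa)$. Fix a circle in the resolvent set of $\Box$. For small $\kappa$, the operators
\[
 e^\psi(\Box-\zeta)^{-1}e^{-\psi}\colon\cV^*\to\cV
\]
are then bounded uniformly in $\psi$ and in $\zeta$ on that circle.

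By (B), the point $0$ is isolated in the spectrum. Integrating over a small circle around it gives
\[
 P=-\frac1{2\pi i}\oint(\Box-\zeta)^{-1}d\zeta,\qquad
 Qu=\frac1{2\pi i}\oint(\Box-\zeta)^{-1}\Box u\,\frac{d\zeta}{\zeta}.
\]
As $\vnorm{e^\psi\Box u}_{\cV^*}\le C\vnorm{e^\psi\dbar u}$, we obtain
\begin{equation}\label{e:CT}
 \vnorm{e^\psi Pu}\le C\vnorm{e^\psi u}\quad(u\in L^2),\qquad
 \vnorm{e^\psi Qu}\le C\vnorm{e^\psi\dbar u}\quad(u\in\cV).
\end{equation}
Taking for $\psi$ the truncations of $\log(\kappa^{-1}+|z|)$ shows that $P\cD\subset\cD$. Then \eqref{e:comm} gives $[\bar z_j,P]u=S(Pu\,d\bar z_j)$, and (D1) follows. The same reasoning applies to the spectral projection of an isolated eigenvalue of finite multiplicity. The range of that projection is spanned by images of functions of bounded support, which proves the last assertion.

For (D2), let $f\in A^2_t$. Choose cutoffs $\chi_R$ with uniformly bounded gradients, equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge R+1$. Put $\psi_l=l\log(1+t|z|^2/l)$, so that $\psi_l\le t|z|^2$. Fix $R$ and take $l$ so large that, for $|z|\le R+1$, we have $\psi_l\ge t|z|^2-1$ and the Hessian of $\psi_l$ is at least $t/2$. H\"ormander's theorem yields $v$ with $\dbar v=f\,\dbar\chi_R$ and
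\[
 \vnorm{v}_t^2\le\int|v|^2e^{-\psi_l}d\mu\le\frac Ct\int_{|z|>R}|f|^2e^{-t|z|^2}d\mu .
\]
For large $R$, the holomorphic function $g=\chi_Rf-v$ is thus close to $f$ in $A^2_t$. It also satisfies $e^{-\kappa|z|}g\in L^2$. Now
\[
 g-P(\chi_\rho g)=(1-\chi_\rho)g+Q(\chi_\rho g).
\]
By \eqref{e:CT}, applied to truncations of $-\kappa|z|$, the right side tends to $0$ in $L^2(e^{-2\kappa|z|}d\mu)$ as $\rho\to\infty$. Hence it tends to $0$ in $L^2_t$.
\end{proof}

\section{The lower bound}\label{s:lower}

\begin{prop}\label{p:lower}
Under \textup{(B)}, we have $a_k(M)\le(2n+1)s_k(S)^2$.
\end{prop}

\begin{proof}
Put $\Lambda=s_k(S)^{-2}$. The spectrum of $\Box$ in $(0,\Lambda)$ consists of eigenvalues $\lambda_1,\dots,\lambda_\nu$ with $\nu<k$. Let $u_1,\dots,u_\nu$ be orthonormal eigenfunctions, and let $E$ be the projection onto their span. Below, powers of $\Box$ act on $QL^2$.

Fix $j$, and set $x_i=Qz_ju_i$ and $y_i=\bar z_ju_i$. Both lie in $\cV\cap QL^2$, by Lemma~\ref{l:decay} and \eqref{e:comm}. For $g\in\cV$ of bounded support, the eigenvalue equation and Leibniz' rule give
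\begin{align*}
 \inp{\dbar(z_ju_i)}{\dbar g}&=\lambda_i\inp{z_ju_i}{g}-\inp{\dbar_ju_i}{g},\\
 \inp{\dbar y_i}{\dbar g}&=\lambda_i\inp{y_i}{g}+\inp{u_i}{\dbar_jg},\\
 \lambda_i\inp{y_i}{g}&=\inp{\bar z_j\dbar u_i}{\dbar g}.
\end{align*}
Put $p_i=(\Box-\lambda_i)x_i$ and $q_i=(\Box-\lambda_i)\Box^{-1/2}y_i$. The three identities imply, in turn,
\[
 \vnorm{p_i}\le\vnorm{\dbar_ju_i},\qquad \vnorm{q_i}\le1,\qquad
 \lambda_i\vnorm{\Box^{-1/2}y_i}\le\vnorm{z_j\dbar u_i}=\vnorm{\Box^{1/2}x_i}.
\]
We have $H_j^*u_i=Pz_ju_i$, and so $\vnorm{H_j^*u_i}^2=\vnorm{y_i}^2-\vnorm{x_i}^2$. The third inequality therefore yields
\begin{equation}\label{e:sumrule}
 \vnorm{H_j^*u_i}^2\le\lambda_i^{-1}\inp{(\Box-\lambda_i)x_i}{x_i}+\inp{(I-\lambda_i\Box^{-1})y_i}{y_i}.
\end{equation}

Multiply \eqref{e:sumrule} by $\Lambda-\lambda_i$, sum over $i$, and split the right side according to $Q=E+(Q-E)$. On the range of $Q-E$ we have $\Box\ge\Lambda$. This part is thus at most
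\[
 \sum_i\bigl(\lambda_i^{-1}\vnorm{(Q-E)p_i}^2+\vnorm{q_i}^2\bigr).
\]
With $\gamma_{li}=\inp{z_ju_i}{u_l}$, the part belonging to $E$ is
\[
 \sum_{i,l}(\Lambda-\lambda_i)(\lambda_l-\lambda_i)
 \Bigl(\frac{|\gamma_{li}|^2}{\lambda_i}+\frac{|\gamma_{il}|^2}{\lambda_l}\Bigr)
 =\sum_{i,l}\frac{(\lambda_l-\lambda_i)^2}{\lambda_i}|\gamma_{li}|^2
 =\sum_i\frac{\vnorm{Ep_i}^2}{\lambda_i}.
\]
Here we exchanged $i$ and $l$ in the second term. Add the two parts and sum over $j$. Since $\sum_j\vnorm{\dbar_ju_i}^2=\lambda_i$, we get
\begin{equation}\label{e:sum}
 \sum_{i,j}(\Lambda-\lambda_i)\vnorm{H_j^*u_i}^2\le(n+1)\nu .
\end{equation}

For $u\in\cV\cap QL^2$, the spectral theorem gives
\[
 \Lambda\vnorm{u}^2\le\vnorm{\dbar u}^2+\sum_i(\Lambda-\lambda_i)|\inp{u}{u_i}|^2 .
\]
Apply this to $u=H_jh$, for which $\vnorm{\dbar u}=\vnorm h$, and sum over $j$. By \eqref{e:sum}, we find that $\Lambda M\le nI+R$, where $R\ge0$ and $\tr R\le(n+1)\nu$. Hence $\Lambda\, k\,a_k(M)\le nk+(n+1)k$.
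\end{proof}

\section{An obstacle problem for reproducing kernels}\label{s:obstacle}

In this section and the next we assume only (D1) and (D2). Fix $\eta>0$ such that
\[
 r:=\frac2\eta\tr\Bigl(M-\frac\eta2\Bigr)_+<\infty.
\]
Fix also finite sets $Z_1\subset Z_2\subset\cdots$ whose union $Z$ is dense in $\Omega$.

\begin{prop}\label{p:obstacle}
There is a Hilbert space $\cH\subset A^2$, with reproducing kernel $L_w=L(\cdot,w)$, which has the following properties.
\begin{enumerate}
\item The inclusion $\iota\colon\cH\to A^2$ is a contraction, $B=I-\iota^*\iota$ has trace at most $r$, and $\cH$ has codimension at most $r$ in $A^2$.
\item Let $f=\sum_{w\in Z}b_wL_w$ be a finite sum, and put $f^j=\sum_wb_w\bar w_jL_w$. Then $z_jf\in\cH$, and
\[
 \sum_j\vnorm{z_jf}_\cH^2\le\sum_j\vnorm{f^j}_\cH^2+\eta\vnorm{f}_\cH^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first solve a finite-dimensional problem. Let $\pi$ be the projection onto the span $V$ of $\{K_w\colon w\in Z_\nu\}$, and let $T_j=\pi z_j|_V$. By \eqref{e:M},
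\[
 T_j^*K_w=\bar w_jK_w,\qquad M_V:=\sum_j[T_j^*,T_j]\le\pi M\pi .
\]
Among the operators $G\ge I$ on $V$, choose one which minimizes
\[
 \sum_j\vnorm{G^{1/2}T_jG^{-1/2}}_{HS}^2+\eta\log\det G .
\]
The minimum exists because the functional is at least $\eta\log\vnorm G$. Put
\[
 \tilde T_j=G^{1/2}T_jG^{-1/2},\qquad\tilde M=\sum_j[\tilde T_j^*,\tilde T_j].
\]
Along the curve $G^{1/2}(I+sY)G^{1/2}$, the derivative of the functional at $s=0$ is $\tr Y(\eta-\tilde M)$. Every $Y\ge0$ is admissible for $s>0$, and therefore
\begin{equation}\label{e:EL}
 \tilde M\le\eta .
\end{equation}
Let $E$ be the projection onto the range of $G-I$. Then $Y=-E$ is admissible for small $s>0$, so that $\eta\rank E\le\tr E\tilde M$.

For any operator $T$ on $V$,
\[
 \tr E[T^*,T]=\vnorm{(I-E)TE}_{HS}^2-\vnorm{ET(I-E)}_{HS}^2 .
\]
Since $G$ is the identity on $\ker E$, we have
\[
 (I-E)\tilde T_jE=(I-E)T_jE\,G^{-1/2},\qquad E\tilde T_j(I-E)=G^{1/2}ET_j(I-E).
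\]
Passing from $T_j$ to $\tilde T_j$ thus decreases the first norm and increases the second. Consequently
\[
 \eta\rank E\le\tr E\tilde M\le\tr EM_V\le\frac\eta2\rank E+\tr\Bigl(M-\frac\eta2\Bigr)_+ ,
\]
which means that $\rank E\le r$.

We now let $\nu\to\infty$. The operators $C_\nu=(I-G^{-1})\pi$ on $A^2$ satisfy $0\le C_\nu\le I$ and $\rank C_\nu\le r$. A subsequence converges weakly to an operator $C$ with the same two properties. Let $\cH$ be the range of $(I-C)^{1/2}$ with the range norm. Its kernel is
\[
 L(z,w)=\inp{(I-C)K_w}{K_z}.
\]
The space $\cH$ contains $\ker C$, and $B$ is unitarily equivalent to a restriction of $C$. This proves (1).

For (2), take families $b,b^1,\dots,b^n$ supported in some $Z_\nu$. Consider the vectors $\kappa_w=G^{-1/2}K_w$, which satisfy $\tilde T_j^*\kappa_w=\bar w_j\kappa_w$. For $f=\sum b_w\kappa_w$ and $g_j=\sum b^j_w\kappa_w$, inequality \eqref{e:EL} gives
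\[
 \sum_j\bigl(2\re\inp{f}{\tilde T_j^*g_j}-\vnorm{g_j}^2\bigr)\le\sum_j\vnorm{\tilde T_j^*f}^2+\eta\vnorm f^2 .
\]
Each term is a fixed finite linear combination of the numbers
\[
 \inp{\kappa_w}{\kappa_z}=\inp{(I-C_\nu)K_w}{K_z}.
\]
So the inequality passes to the limit. With $f=\sum b_wL_w$ and $g_j=\sum b_w^jL_w$, it becomes
\[
 \sum_j\Bigl(2\re\sum_w\overline{b^j_w}\,w_jf(w)-\vnorm{g_j}_\cH^2\Bigr)\le\sum_j\vnorm{f^j}_\cH^2+\eta\vnorm f_\cH^2 .
\]
By the Riesz representation theorem, some element of $\cH$ agrees with $z_jf$ on $Z$, and hence on $\Omega$. Taking the supremum over the $g_j$ gives (2).
\end{proof}

Let $t>0$, and let $\cF$ be the Fock space of entire functions of $\zeta\in\Cn$ with reproducing kernel $e_w(\zeta)=e^{t\zeta\cdot\bar w}$. It has the orthonormal basis $\epsilon_\alpha=(t^{|\alpha|}/\alpha!)^{1/2}\zeta^\alpha$. On $\cF$ we have $\zeta_j^*e_w=\bar w_je_w$ and $[\zeta_j^*,\zeta_j]=1/t$. Let $\Pi$ be the orthogonal projection of $\cH\otimes\cF$ onto the closed span of $\{L_w\otimes e_w\colon w\in Z\}$.

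The operator $B\otimes I$ has infinite rank unless $B=0$. The reason for passing from $A^2$ to $\cH$ is that its compression by $\Pi$ still has small trace.

\begin{lem}\label{l:trace}
We have $\tr\Pi(B\otimes I)\Pi\le e^{t\eta}\,r$.
\end{lem}

\begin{proof}
Let $W\subset\cH$ be the span of $\{L_w\colon w\in Z_\nu\}$, and let $\Pi_\nu$ be the projection onto the span of the corresponding $L_w\otimes e_w$. Then $\Pi_\nu\uparrow\Pi$. It therefore suffices to show that the partial trace $\rho_t$ of $\Pi_\nu$ over $\cF$, an operator on $W$, is at most $e^{t\eta}I$.

Let $T_j$ now denote the compression of $z_j$ to $W$. Then $T_j^*L_w=\bar w_jL_w$, so the $T_j$ commute. By Proposition~\ref{p:obstacle}(2),
\begin{equation}\label{e:TT}
 \sum_jT_j^*T_j\le\sum_jT_jT_j^*+\eta .
\end{equation}
Put $\Phi(Y)=\sum_jT_jYT_j^*$ and $\Phi^*(Y)=\sum_jT_j^*YT_j$, and define $J\colon W\to W\otimes\cF$ by
\[
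 Jx=\sum_\alpha(t^{|\alpha|}/\alpha!)^{1/2}\,T^{*\alpha}x\otimes\epsilon_\alpha .
\]
Then $JL_w=L_w\otimes e_w$, and $\Gamma:=J^*J=e^{t\Phi}(I)$. It follows that
\[
 \Pi_\nu=J\Gamma^{-1}J^*,\qquad\rho_t=e^{t\Phi^*}(\Gamma^{-1}).
\]
By commutativity, $J^*(T_j\otimes I)J=T_j\Gamma$ and $\sum_jJ^*(T_jT_j^*\otimes I)J=\Phi(\Gamma)$. Using $\Pi_\nu\le I$ and \eqref{e:TT}, we obtain
\[
 \Gamma\,\Phi^*(\Gamma^{-1})\,\Gamma=\sum_jJ^*(T_j^*\otimes I)\Pi_\nu(T_j\otimes I)J\le\Phi(\Gamma)+\eta\Gamma .
\]
The map $e^{t\Phi^*}$ preserves positivity, so
\[
 \frac{d\rho_t}{dt}=e^{t\Phi^*}\bigl(\Phi^*(\Gamma^{-1})-\Gamma^{-1}\Phi(\Gamma)\Gamma^{-1}\bigr)\le\eta\rho_t .
\]
As $\rho_0=I$, this gives $\rho_t\le e^{t\eta}I$.
\end{proof}

\section{The upper bound: Proof of Theorem~\ref{t:explicit}}\label{s:upper}

We regard the elements of $L^2\otimes\cF$ as functions $X(z,\zeta)$. Restriction to the diagonal, $\Delta X(z)=X(z,z)$, is a contraction from $L^2\otimes\cF$ to $L^2_t$. Put
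\[
 \mathcal J=\Delta(P\otimes I)\Delta^* .
\]
This is the positive operator on $L^2_t$ with kernel $K(z,w)e^{tz\cdot\bar w}$. We show that, up to an error of controlled trace, it nearly dominates $P_t$.

\begin{lem}\label{l:J}
Let $t\eta\le1$. There is an operator $\mathcal B\ge0$ on $L^2_t$ such that
\[
 \mathcal J\ge(1-t\eta)P_t-\mathcal B,\qquad\tr\mathcal B\le\bigl((n+1)e^{t\eta}+1\bigr)r .
\]
\end{lem}

\begin{proof}
Let $X=\sum b_wL_w\otimes e_w$ be a finite sum, and put $X^j=\sum b_w\bar w_jL_w\otimes e_w$, so that $X^j=\zeta_j^*X$. In $\cH\otimes\cF$ we have
\[
 \vnorm{\zeta_jX}^2=\vnorm{X^j}^2+t^{-1}\vnorm X^2,\qquad
 \inp{z_jX}{\zeta_jX}=\inp{z_jX^j}{X}=\vnorm{X^j}^2 .
\]
The last equality is the reproducing property. Apply Proposition~\ref{p:obstacle}(2) to each coefficient of $X$ with respect to the basis $\epsilon_\alpha$. This gives
\begin{equation}\label{e:zz}
 \sum_j\vnorm{(z_j-\zeta_j)X}^2
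 =\sum_j\bigl(\vnorm{z_jX}^2-\vnorm{X^j}^2\bigr)+\frac nt\vnorm X^2
 \le\Bigl(\eta+\frac nt\Bigr)\vnorm X^2 .
\end{equation}

On the other hand, for $Y\in\cF$ and $z\in\Cn$,
\[
 t\sum_j\vnorm{(\zeta_j-z_j)Y}_\cF^2\ge(n+1)\vnorm Y_\cF^2-|Y(z)|^2e^{-t|z|^2}.
\]
For $z=0$ this is read off from the basis $\epsilon_\alpha$, and the general case follows by a unitary Weyl translation. Take $Y=X(z,\cdot)$ and integrate against $d\mu(z)$. Since $\iota$ is a contraction, \eqref{e:zz} yields
\begin{align*}
 \vnorm{\Delta(\iota\otimes I)X}_t^2
 &\ge(n+1)\vnorm{(\iota\otimes I)X}^2-(t\eta+n)\vnorm X^2\\
 &=(1-t\eta)\vnorm X^2-(n+1)\inp{(B\otimes I)X}{X}.
\end{align*}
Thus the operator $R=\Delta(\iota\otimes I)\Pi$ satisfies
\[
 R^*R\ge(1-t\eta)\Pi-(n+1)\Pi(B\otimes I)\Pi .
\]

Let $R=U|R|$ be the polar decomposition. Since $\iota\iota^*\le P$,
\[
 \mathcal J\ge RR^*=UR^*RU^*\ge(1-t\eta)UU^*-(n+1)U\Pi(B\otimes I)\Pi U^* .
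\]
The range of $R$ lies in $A^2_t$. It contains $\cH$, because $R(f\otimes1)$ agrees with $f$ on $Z$ for every $f\in\cH$. By (D2) and Proposition~\ref{p:obstacle}(1), the projection $P_t-UU^*$ therefore has rank at most $r$. Lemma~\ref{l:trace} completes the proof.
\end{proof}

\begin{prop}\label{p:upper}
Assume \textup{(D1)} and \textup{(D2)}. The spectral subspace of $\Box|_{QL^2}$ for the interval $[0,\,1/(16(n+1)\eta)]$ has dimension at most $4(n+1)r$.
\end{prop}

\begin{proof}
Choose $t$ with $t\eta=1/(4(n+1))$. For $a\in\Cn$ define $V_a\colon L^2\to L^2_t$ by
\[
 V_au=e^{tz\cdot\bar a-t|a|^2/2}\,u,
\]
and put $d\sigma=(t/\pi)^ndV(a)$. Both $V_a^*V_a$ and $V_aV_a^*$ are multiplication by $e^{-t|z-a|^2}$, whose $\sigma$-integral is $1$. We estimate
\[
 I(u)=\int\inp{\mathcal JV_au}{V_au}_t\,d\sigma(a)
\]
from both sides, for $u\in\cV\cap QL^2$.

Since $\dbar V_au=V_a\dbar u$, Lemma~\ref{l:J} and \eqref{e:hor} give
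\begin{equation}\label{e:Ilow}
 I(u)\ge(1-t\eta)\vnorm u^2-t^{-1}\vnorm{\dbar u}^2-\inp{\mathcal B'u}{u}.
\end{equation}
Here $\mathcal B'=\int V_a^*\mathcal BV_a\,d\sigma(a)$ is positive and has the same trace as $\mathcal B$.

For the other direction, let $\xi_1,\dots,\xi_n$ be independent standard complex Gaussian variables, scaled so that $\mathbb E|\xi_j|^2=t$. Put $\ell(z)=\xi\cdot\bar z+\bar\xi\cdot z$, so that $\mathbb Ee^{i\ell(z)}=e^{-t|z|^2}$. If $v\in L^2$ has compact support in $\Omega$, integrating out $a$ gives
\[
 I(v)=\iint K(z,w)e^{-t|z-w|^2}v(w)\overline{v(z)}\,d\mu(w)\,d\mu(z)=\mathbb E\vnorm{Pe^{i\ell}v}^2 .
\]
By continuity, the outer equality holds for all $v\in L^2$. Differentiating $e^{-is\ell}Pe^{is\ell}$ on $\cD$, and using density and $Pu=0$, we get
\[
 \vnorm{Pe^{i\ell}u}^2\le\int_0^1\vnorm{[\ell,P]e^{is\ell}u}^2ds .
\]
Now $[\ell,P]=H_\xi-H_\xi^*$, where $H_\xi=\sum_j\xi_jH_jP$ maps $A^2$ into $QL^2$ and satisfies $H_\xi^*H_\xi\le|\xi|^2M$. Hence $|[\ell,P]|^2=H_\xi^*H_\xi\oplus H_\xi H_\xi^*$, and
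\[
 \tr\bigl(|[\ell,P]|^2-|\xi|^2\eta\bigr)_+\le2|\xi|^2\tr(M-\eta)_+\le|\xi|^2\eta\,r .
\]
Since $\mathbb E|\xi|^2=nt$, averaging over $s$ and $\xi$ gives
\begin{equation}\label{e:Iup}
 I(u)\le nt\eta\vnorm u^2+\inp{\mathcal Cu}{u},\qquad\mathcal C\ge0,\quad\tr\mathcal C\le nt\eta\,r\le r/4 .
\end{equation}

Combining \eqref{e:Ilow} and \eqref{e:Iup}, we arrive at
\[
 \tfrac34\vnorm u^2\le t^{-1}\vnorm{\dbar u}^2+\inp{(\mathcal B'+\mathcal C)u}{u},
\]
with
\[
 \tr(\mathcal B'+\mathcal C)\le\bigl((n+1)e^{1/8}+\tfrac54\bigr)r\le2(n+1)r .
\]
On the spectral subspace for $[0,t/4]$, the compression of $\mathcal B'+\mathcal C$ is therefore at least $\frac12$. So this subspace has dimension at most $4(n+1)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
The first inequality is Proposition~\ref{p:lower}. For the second, let $\eta>8(n+1)a_k(M)$. Then $\eta/2>s_k(M)$, so that $\tr(M-\eta/2)_+\le k\,a_k(M)$ and $4(n+1)r<k$. By Lemma~\ref{l:decay} and Proposition~\ref{p:upper}, the $k$th min-max value of $\Box$ on $QL^2$ is at least $1/(16(n+1)\eta)$. That is, $s_k(S)^2\le16(n+1)\eta$. Now let $\eta$ decrease to $8(n+1)a_k(M)$.
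\end{proof}

\section{The $\dbar$-Neumann operator and membership in the Schatten classes}\label{s:neumann}

For a $(0,1)$-form $\omega=\sum\omega_jd\bar z_j$ in the domains of $\dbar$ and $\dbar^*$, put $\mathcal Q(\omega)=\vnorm{\dbar\omega}^2+\vnorm{\dbar^*\omega}^2$. We need the inequality
\begin{equation}\label{e:KM}
 \sum_j\vnorm{\dbar\omega_j}^2\le\mathcal Q(\omega).
\end{equation}
On smooth pseudoconvex domains $\Omega_\nu\Subset\Omega$ it follows from the Morrey--Kohn--H\"ormander identity \cite{Ho,BS}. We recall the duality argument which transfers it to $\Omega$.

Given $A_{jl}\in C_c^\infty(\Omega)$, let $\beta$ be the compactly supported form with
\[
 \inp\omega\beta=\sum_{j,l}\inp{\dbar_l\omega_j}{A_{jl}} .
\]
Exhaust $\Omega$ by such domains $\Omega_\nu$, with Neumann operators $N_\nu$. Put $f_\nu=\dbar^*N_\nu\beta$ and $g_\nu=\dbar N_\nu\beta$. Then $\beta=\dbar f_\nu+\dbar^*g_\nu$ is an orthogonal decomposition, and \eqref{e:KM} on $\Omega_\nu$ gives $\vnorm{f_\nu}^2+\vnorm{g_\nu}^2\le\vnorm A^2$. Extended by zero, $g_\nu$ lies in the domain of $\dbar^*$ on $\Omega$. Passing to weak limits, we obtain $\beta=\dbar f+\dbar^*g$ on $\Omega$, with the same bound. Hence $|\inp\omega\beta|\le\vnorm A\,\mathcal Q(\omega)^{1/2}$, which is \eqref{e:KM}.

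\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $S_0S_0^*=\sum_jH_jH_j^*$ and $M=\sum_jH_j^*H_j$. Each of these operators dominates its summands, and the sum of the first $k$ singular values is a norm. So $a_k(M)$ and $\frac1k\sum_{i\le k}s_i(S_0)^2$ differ by a factor of at most $n$. The assertion about $S$ now follows from Theorem~\ref{t:explicit}.

Let $\theta>s_k(S)$, and choose a subspace $W\subset L^2$ of dimension less than $k$ such that $\vnorm{(I-\pi_W)S}\le\theta$. Suppose that $\dbar^*\omega$ and all the $Q\omega_j$ are orthogonal to $W$. These are at most $(n+1)(k-1)$ linear conditions on $\omega$. Since $Q\omega_j=S\dbar\omega_j$, we have $\vnorm{Q\omega_j}\le\theta\vnorm{\dbar\omega_j}$. For the closed form $h=\sum_jP\omega_j\,d\bar z_j$ we have
\[
 \vnorm h^2=\inp\omega h=\inp{\dbar^*\omega}{Sh}\le\theta\vnorm{\dbar^*\omega}\,\vnorm h .
\]
By \eqref{e:KM}, it follows that $\vnorm\omega^2\le2\theta^2\mathcal Q(\omega)$. The case $k=1$ shows that $N$ is bounded, and the min-max principle gives
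\[
 s_{(n+1)(k-1)+1}(N)\le2s_k(S)^2 .
\]
Given $l$, take $k=\lceil l/(n+1)\rceil$. Since $k\,a_k(M)\le l\,a_l(M)$, we obtain
\[
 s_l(N)\le2s_k(S)^2\le256(n+1)^3a_l(M).
\]
Conversely, $S^*S$ is the restriction of $N$ to closed forms, so $s_l(N)\ge s_l(S)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:schatten}]
For $p>2$, part (1) follows from Theorem~\ref{t:main} and Hardy's inequality in $\ell^{p/2}$. Testing $\mathcal Q$ on forms supported in a fixed small ball, and using Weyl's law for the Dirichlet Laplacian, shows that $s_k(N)\ge ck^{-1/n}$ for some $c>0$. Hence $N\notin\cS_n$. If $n\ge2$, we may apply the case already proved with $p=2n$, and so all three conditions fail for every $p\le2n$.

Part (2) holds because $\sum_{i\le k}s_i(S_0)^2$ is nondecreasing in $k$. Part (3) holds because $s_k(T)$ converges to the essential norm of $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:torus}]
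The monomials contained in $A^2$ form an orthogonal basis of it. Under (B), the operator $M$ commutes with the torus action, and \eqref{e:M} shows that $Mz^\alpha=\tau_\alpha z^\alpha$. So the $\tau_\alpha$ are bounded, and the formula follows from $s_k(N)\asymp a_k(M)$.

It remains to derive (B) from the boundedness of the $\tau_\alpha$ when $0\in\Omega$ and all polynomials lie in $L^2$. The polynomials are dense in every $A^2_t$, which gives (D2). For fixed $j$, the functions $Q\bar z_jz^\alpha$ are mutually orthogonal, and $\vnorm{Q\bar z_jz^\alpha}^2\le\tau_\alpha\vnorm{z^\alpha}^2$. If $u$ has bounded support and finitely many Fourier modes, then $Pu$ is a polynomial and $[\bar z_j,P]u=Q\bar z_jPu$. Such $u$ are dense in $\cD$ for the norm $\vnorm{(1+|z|)u}$, and (D1) follows.

Proposition~\ref{p:upper} with $\eta>2\vnorm M$, so that $r=0$, now shows that $\dbar$ has closed range on functions. A closed form orthogonal to this range has holomorphic coefficients, by \eqref{e:KM}. It is also orthogonal to every $z^\alpha d\bar z_j=\dbar(\bar z_jz^\alpha)$, and so it vanishes. This proves (B).
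\end{proof}

\begin{thebibliography}{99}

\bibitem{BSh} C.~A. Berger and B.~I. Shaw, Selfcommutators of multicyclic hyponormal operators are always trace class, \emph{Bull. Amer. Math. Soc.} 79 (1973).

\bibitem{BS} H.~P. Boas and E.~J. Straube, Global regularity of the $\dbar$-Neumann problem: a survey of the $L^2$-Sobolev theory, arXiv:math/9612204.

\bibitem{CS} M.~\c{C}elik and S.~\c{S}ahuto\u{g}lu, On compactness of the $\dbar$-Neumann problem and Hankel operators, arXiv:1008.4199.

\bibitem{CT} J.~M. Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973).

\bibitem{El} R.~Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{Fu} S.~Fu, Hearing the type of a domain in $\mathbb C^2$ with the $\dbar$-Neumann Laplacian, \emph{Adv. Math.} 219 (2008).

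\bibitem{FS1} S.~Fu and E.~J. Straube, Compactness of the $\dbar$-Neumann problem on convex domains, \emph{J. Funct. Anal.} 159 (1998).

\bibitem{FS2} S.~Fu and E.~J. Straube, Compactness in the $\dbar$-Neumann problem, in \emph{Complex Analysis and Geometry}, de Gruyter, 2001.

\bibitem{GS} N.~G. G\"o\u{g}\"u\c{s} and S.~\c{S}ahuto\u{g}lu, Schatten class Hankel and $\dbar$-Neumann operators on pseudoconvex domains in $\Cn$, arXiv:1706.04650.

\bibitem{GuS} B.~Gustafsson and M.~Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems, \emph{Nonlinear Anal.} 22 (1994).

\bibitem{HS} E.~M. Harrell and J.~Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, \emph{Trans. Amer. Math. Soc.} 349 (1997).

\bibitem{HH} F.~Haslinger and B.~Helffer, Compactness of the solution operator to $\dbar$ in weighted $L^2$-spaces, arXiv:math/0607048.

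\bibitem{HL} F.~Haslinger and B.~Lamel, Spectral properties of the canonical solution operator to $\dbar$, arXiv:math/0612352.

\bibitem{Ho} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\dbar$ operator, \emph{Acta Math.} 113 (1965).

\bibitem{Ki} A.~D. King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math.} 45 (1994).

\bibitem{MO} J.~Marzo and J.~Ortega-Cerd\`a, Pointwise estimates for the Bergman kernel of the weighted Fock space, \emph{J. Geom. Anal.} 19 (2009).

\bibitem{Me} G.~M\'etivier, Spectral asymptotics for the $\dbar$-Neumann problem, \emph{Duke Math. J.} 48 (1981).

\bibitem{SZ} S.~\c{S}ahuto\u{g}lu and Y.~E. Zeytuncu, On compactness of Hankel and the $\dbar$-Neumann operators on Hartogs domains in $\mathbb C^2$, arXiv:1510.07924.

\bibitem{Ta} B.~A. Taylor, On weighted polynomial approximation of entire functions, \emph{Pacific J. Math.} 36 (1971).

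\bibitem{Vo} D.~Voiculescu, A note on quasitriangularity and trace-class self-commutators, \emph{Acta Sci. Math. (Szeged)} 42 (1980).

\bibitem{WYZ} Q.~Wang, Y.~Yuan and X.~Zhang, Analytic discs and compactness of the $\dbar$-Neumann operator, arXiv:2609.01561.

\end{thebibliography}
\end{document}
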